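\documentclass[aps,prb,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\trg}{{\rm trg\,}}
\newcommand{\tr}{{\rm tr\,}}
\newcommand{\detg}{{\rm detg\,}}
\newcommand{\sign}{{\rm sign\,}}
\newcommand{\im}{{\rm Im\,}}

\begin{document}

\title{Random Matrix Kernels from One--Point Supermatrix Models\\
       by Polynomial Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"onqvist, Guhr and Kohler found that, for every level number, the
kernels of the three Gaussian Ensembles are the imaginary parts of the
one--point supermatrix integrals, up to elementary factors. We give a
short proof. The supermatrix integral is the mean value of a polynomial
which interpolates a fixed rational function at the eigenvalues.
Interpolation leaves polynomials of low degree unchanged, and this
fact, together with a dimension count, identifies the kernel. The proof
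needs no supergroup integrals, no Pfaffian integration formulae, no
skew--orthogonal polynomials and no normalization constants. It covers
even and odd level numbers, and it also yields the real parts.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The spectral correlations of the Gaussian Orthogonal, Unitary and
Symplectic Ensembles (GOE, GUE and GSE, with Dyson index $\beta=1,2,4$)
can be described in two ways. The classical theory builds all of them
from one function of two energies, the kernel~\cite{Mehta}. The
supersymmetry method derives them from integrals over supermatrices,
whose dimension grows with the number of energies~\cite{Efetov,VWZ}.
Gr\"onqvist, Guhr and Kohler~\cite{GGK} proved that the smallest of
these integrals, the generating function of the level density, already
equals the kernel after an elementary operation. For the GOE and the
GSE, their proof starts from a supergroup integral and evaluates the
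remaining threefold eigenvalue integrals. Odd level numbers in the GOE
require a further calculation with Bessel functions.

Here we prove the same theorem without evaluating any of these
integrals. The generating function is an averaged ratio of two
characteristic polynomials, and such a ratio is a value of an
interpolation polynomial whose nodes are the eigenvalues. Averaged
interpolation is an integral operator which reproduces polynomials of
low degree. One look at its kernel shows that it lies in a function
space so small that the reproducing property determines it. The
classical kernel lies in the same space and has the same property, so
the two coincide.

Section~\ref{sec2} defines the ensembles and the kernels.
Section~\ref{sec3} states the result and relates the proof to earlier
work. The proof is carried out in Section~\ref{sec4}, and we conclude
in Section~\ref{sec5}. The standard passage from supermatrices to
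ordinary matrices is written out in Appendix~\ref{app}.

\section{Gaussian Ensembles and Their Kernels}
\label{sec2}

Let $N\ge1$ be the number of levels, and put
\begin{equation}
(n,r)=(N,1)\ \ \text{for the GUE},\qquad
(n,r)=(N,2)\ \ \text{for the GOE},\qquad
(n,r)=(2N,2)\ \ \text{for the GSE}.
\end{equation}
The ensembles consist of Hermitian $n\times n$ matrices $H$ which are
unrestricted, real or self--dual, respectively, with probability
density proportional to $\exp(-\tr H^2/r)$. In the GSE every level is
doubly degenerate, and our $H$ is $\sqrt2$ times the matrix used in
Refs.~\cite{Mehta,GGK}. With $w(t)=\exp(-t^2/2)$, the levels
$E_1,\ldots,E_N$ have the joint density~\cite{Mehta}
\begin{equation}
C\prod_{j<k}|E_j-E_k|^\beta\prod_j\rho(E_j)\ ,\qquad
\rho=w\ \ (\beta=1)\ ,\qquad \rho=w^2\ \ (\beta=2,4)\ .
\label{jpd}
\end{equation}
The value of the constant $C$ will not be needed.

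The orthonormal oscillator wave functions
$\varphi_m=(2^mm!\sqrt\pi)^{-1/2}\,wH_m$, with $H_m$ the Hermite
polynomials, have parity $(-1)^m$ and satisfy
\begin{equation}
\varphi_m'=\sqrt{\frac m2}\,\varphi_{m-1}
           -\sqrt{\frac{m+1}2}\,\varphi_{m+1}\ .
\label{ladder}
\end{equation}
The integrals $c_m=\int\varphi_m(t)\,dt$ vanish for odd $m$.
Integrating Eq.~(\ref{ladder}) shows that they are positive for even
$m$. We write $V_m$ for the real span of
$\varphi_0,\ldots,\varphi_{m-1}$, that is, for the polynomials of
degree less than $m$ multiplied by $w$. For $m\ge1$ one has
\begin{equation}
\{h':h\in V_{m-1}\}=\Big\{g\in V_m:\int g(t)\,dt=0\Big\}\ ,
\label{hyper}
\end{equation}
because the left side is contained in the right side and both have
dimension $m-1$.

Let $(\varepsilon g)(t)=\frac12\int\sign(t-s)g(s)\,ds$, and set
$\theta_m=1/c_{m-1}$ for odd $m$ and $\theta_m=0$ for even $m$. The
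kernels are~\cite{Mehta,GGK}
\begin{align}
K_N^{(2)}(x,y)&=\sum_{j=0}^{N-1}\varphi_j(x)\varphi_j(y)\ ,
\label{K2}\\
K_N^{(1)}(x,y)&=S_N(x,y)+\theta_N\varphi_{N-1}(x)\ ,
\label{K1}\\
K_N^{(4)}(x,y)&=\frac1{\sqrt2}\,S_{2N+1}(\sqrt2x,\sqrt2y)\ ,
\label{K4}
\end{align}
where
\begin{equation}
S_m(x,y)=K_m^{(2)}(x,y)
   +\sqrt{\frac m2}\,\varphi_{m-1}(x)\,(\varepsilon\varphi_m)(y)\ .
\label{S}
\end{equation}
The $k$--point correlation functions are determinants or quaternion
determinants formed from these kernels. We use only the explicit
formulae~(\ref{K2}) to~(\ref{S}).

\section{Kernels, Supermatrix Integrals and Characteristic Polynomials}
\label{sec3}

The one--point models of Ref.~\cite{GGK} are integrals over the
$2r\times2r$ supermatrices
\begin{equation}
\sigma=\begin{bmatrix}a&\lambda^*\\ \lambda&ib\end{bmatrix}
\quad(\beta=2)\ ,\qquad
\sigma=\begin{bmatrix}
\sqrt c\,a&\sqrt c\,d&\lambda^*&-\lambda\\
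\sqrt c\,d&\sqrt c\,b&\mu^*&-\mu\\
\lambda&\mu&\sqrt{-c}\,s&0\\
\lambda^*&\mu^*&0&\sqrt{-c}\,s
\end{bmatrix}\quad(\beta=1,4)\ ,
\label{sigma}
\end{equation}
with $c=1$ for the GOE and $c=-1$ for the GSE. Latin entries are real
and Greek entries anticommute. The diagonal block with real entries is
the boson block; it counts positively in the supertrace $\trg$ and
stands in the numerator of the superdeterminant $\detg$. Let $X$ be the
diagonal matrix with entries $z$ in the boson block and $y$ in the
fermion block, where $\im z<0$ and $y$ is real. The generating function
is
\begin{equation}
Z^{(\beta)}(z,y)=\big\langle\detg^{-n/r}(\sigma-X)\big\rangle_\sigma\ .
\label{Z}
\end{equation}
The brackets denote integration with the weight
$\exp(-\trg\sigma^2/r)$, normalized to total mass one. With the
convention $\int\exp(-\lambda^*\lambda)\,d\lambda\,d\lambda^*=1/\pi$,
the normalizing factors are the numbers $1/2$ and $1/8$ of
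Ref.~\cite{GGK}. For the GOE with odd $N$, we take the branch which is
analytic in $\sigma$ and $y$ and equals $(y/z)^N$ at $\sigma=0$.

To state the three cases together, we put
\begin{equation}
\mathcal K(y,t)=K_N^{(\beta)}(y,t)\quad(\beta=1,2)\ ,\qquad
\mathcal K(y,t)=S_{2N+1}(t,y)\quad(\beta=4)\ .
\end{equation}
We shall prove that, for $\beta=1,2,4$ and all $N\ge1$,
\begin{equation}
Z^{(\beta)}(z,y)=\int_{-\infty}^{+\infty}
   \frac{y-t}{z-t}\,\frac{w(t)}{w(y)}\,\mathcal K(y,t)\,dt\ .
\label{main}
\end{equation}
The function $(y-t)w(t)\mathcal K(y,t)$ is real, smooth and rapidly
decreasing in $t$. For $z=x-i\eta$ and $\eta\to0^+$, the imaginary part
of $1/(z-t)$ tends to $\pi\delta(x-t)$. Hence Eq.~(\ref{main}) gives,
for all real $x\ne y$,
\begin{align}
K_N^{(\beta)}(y,x)&=\frac1\pi\,\frac{\exp(x^2/2-y^2/2)}{y-x}\,
   \im\Big(Z^{(\beta)}(x-i0,y)-1\Big)\ ,\qquad\beta=1,2\ ,
\label{res12}\\
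K_N^{(4)}(x,y)&=\frac1{2\pi}\,\frac{\exp(x^2-y^2)}{y-x}\,
   \im\Big(Z^{(4)}(\sqrt2x-i0,\sqrt2y)-1\Big)\ .
\label{res4}
\end{align}
The values at $x=y$ follow by continuity. Rescaling $\sigma$ shows that
$Z^{(4)}(\sqrt2z,\sqrt2y)$ is the normalized integral of
$\exp(-\trg\sigma^2)\detg^{-N}(\sigma-X)$.

Equations~(\ref{res12}) and~(\ref{res4}) are the theorem of
Ref.~\cite{GGK}, where $(x,y)$ is called $(x_p,x_q)$ for $\beta=1,2$
and $(x_q,x_p)$ for $\beta=4$. Two conventions need care in the
comparison. The imaginary increment must be attached to the boson
argument, also for the GSE. Moreover, the three separate formulae of
Ref.~\cite{GGK} are printed with the denominator $x-y$, which belongs
to the boundary value $x+i0$. For $x-i0$, positivity of the level
density forces the sign given here.

We briefly describe the other routes to this result. The original
proof rests on the GUE calculation of Ref.~\cite{Guhr} and on the
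supergroup integrals of Ref.~\cite{GK}, which were later rederived with
differential operators~\cite{KKG}. Alternatively, one can start from
the well known identity~\cite{Efetov,VWZ}
\begin{equation}
Z^{(\beta)}(z,y)=\left\langle\frac{P(y)}{P(z)}\right\rangle_H\ ,
\qquad P(t)=\det(t-H)\ ,
\label{ratio}
\end{equation}
which we prove in Appendix~\ref{app}. Borodin and Strahov~\cite{BS}
related this average to the kernels for general weights, with even $N$
in the orthogonal case, by taking limits of discrete ensembles. Kieburg
and Guhr~\cite{KG} included odd $N$, using de Bruijn's integration
theorem and the inverse of an antisymmetric moment matrix. To reach
Eqs.~(\ref{K1}) and~(\ref{K4}) from there, one still has to construct
and sum the skew--orthogonal polynomials, or to invert the moment
matrix by other means.

Our argument also starts from Eq.~(\ref{ratio}), and several of its
ingredients are known. For $\beta=2$, Strahov and Fyodorov~\cite{SF}
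applied Lagrange interpolation to characteristic polynomials; see also
Ref.~\cite{DF} for the ratio formula in biorthogonal ensembles. The
fact that averaged interpolation at $\beta=2$ nodes is an orthogonal
projection goes back to Ermakov and Zolotukhin~\cite{EZ,KL}. The
function spaces which we use for the GSE, and for the GOE with even
$N$, are those of Widom~\cite{Widom}, who obtained a similar
characterization of the kernels from the moment matrix formulae.
Derivatives of the sign of a characteristic polynomial have been used
for the real Ginibre ensemble~\cite{TZ}. The step we have not found in
the literature is to show directly that averaged interpolation for
$\beta=1,4$ lies in these spaces. This step removes the Pfaffians and
the moment matrix.

\section{Kernels Expressed as Averaged Interpolation Formulae}
\label{sec4}

The levels are distinct with probability one. For a smooth function
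$f$, let $f_H$ be the polynomial of degree less than $n$ which agrees
with $f$ at the zeros of $P$, counted with multiplicity. Thus the
values agree at $E_1,\ldots,E_N$, and for the GSE so do the first
derivatives. As in Hermite's remainder formula~\cite{Hermite},
\begin{equation}
f(t)=\frac{y-t}{z-t}\qquad\text{has}\qquad
f_H(t)=f(t)-\frac{y-z}{z-t}\,\frac{P(t)}{P(z)}\ .
\label{test}
\end{equation}
Indeed, the pole at $t=z$ cancels, leaving a polynomial of degree less
than $n$, and the subtracted term contains the factor $P(t)$. Setting
$t=y$ gives $f_H(y)=P(y)/P(z)$. By Eq.~(\ref{ratio}), therefore,
$Z^{(\beta)}(z,y)=\langle f_H(y)\rangle_H$ for this $f$.

In each ensemble we shall read off a function $L$ such that
\begin{equation}
\langle f_H(y)\rangle_H=\int\frac{w(t)}{w(y)}\,L(y,t)f(t)\,dt
\label{defL}
\end{equation}
whenever $f$ and $f'$ grow at most polynomially. The
assertion~(\ref{main}) then follows from $L=\mathcal K$. If $f$ is a
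polynomial of degree less than $n$, then $f_H=f$ for every $H$. Hence
$L$ automatically has the reproducing property
\begin{equation}
\int L(y,t)g(t)\,dt=g(y)\qquad\text{for all } g\in V_n
\text{ and all real } y\ .
\label{rep}
\end{equation}

We combine this with a uniqueness principle. \emph{Let $W$ be a real
vector space of bounded continuous functions with $\dim W\le n$. There
is at most one kernel which satisfies Eq.~(\ref{rep}) and, for every
$y$, belongs to $W$ as a function of $t$.} To prove it, suppose that
such a kernel exists. Map $F\in W$ to the linear form $g\mapsto\int Fg$
on $V_n$. By Eq.~(\ref{rep}), the image contains all evaluations
$g\mapsto g(y)$, and these span the $n$--dimensional dual of $V_n$. The
map is thus onto. Since $\dim W\le n$, it is also one--to--one, so
Eq.~(\ref{rep}) determines $L(y,\cdot)$.

It remains to find, in each ensemble, a space $W$ containing
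$L(y,\cdot)$ and $\mathcal K(y,\cdot)$, and to check Eq.~(\ref{rep})
for $\mathcal K$. We single out the level $t=E_N$ and put
$Q(t)=\prod_{j<N}(t-E_j)$. Then $N$ times the measure~(\ref{jpd}) is
\begin{equation}
\rho(t)\,|Q(t)|^\beta\,dt\,d\nu\ ,\qquad
d\nu=NC\prod_{j<k<N}|E_j-E_k|^\beta\prod_{j<N}\rho(E_j)\,dE_j\ .
\label{nu}
\end{equation}
For $N=1$ one has $Q=1$, and integration over $\nu$ is multiplication
by $C$. The formulae of Lagrange and Hermite write $f_H(y)$ as a sum of
$N$ terms, one for each level, and these terms have equal averages. The
term belonging to $t=E_N$ is
\begin{equation}
Q(y)\,\frac{f(t)}{Q(t)}\quad(\beta=1,2)\ ,\qquad\qquad
Q(y)^2\Big(1+(y-t)\frac{\partial}{\partial t}\Big)
\frac{f(t)}{Q(t)^2}\quad(\beta=4)\ .
\label{term}
\end{equation}
So $\langle f_H(y)\rangle_H$ is the integral of~(\ref{term}) against
the measure~(\ref{nu}). The factor $|Q(t)|^\beta$ cancels all
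denominators, and the integrals converge absolutely.

\subsection{Gaussian Unitary Ensemble}
\label{sec41}

Equations~(\ref{nu}) and~(\ref{term}) give
\begin{equation}
L(y,t)=w(y)w(t)\int Q(y)Q(t)\,d\nu\ .
\end{equation}
Since $Q$ has degree $N-1$, this function of $t$ lies in $W=V_N$. So
does $K_N^{(2)}(y,t)$, which satisfies Eq.~(\ref{rep}) by
orthonormality. Hence $L=\mathcal K$.

\subsection{Gaussian Orthogonal Ensemble}
\label{sec42}

Now we have
\begin{equation}
L(y,t)=w(y)\int Q(y)\,\sign Q(t)\,d\nu\ ,
\end{equation}
and we choose
\begin{equation}
W=\big\{F:\ F'\in V_N\ ,\ \ F(-\infty)=(-1)^{N-1}F(+\infty)\big\}\ .
\end{equation}
The functions with $F'\in V_N$ form a space of dimension $N+1$. The
condition at infinity excludes $1$ for even $N$ and
$\varepsilon\varphi_0$ for odd $N$. Thus $\dim W=N$.

The function $L(y,\cdot)$ satisfies the condition at infinity, because
$\sign Q$ does. To find its derivative, we write $\sign Q$ as the sum
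of its jumps,
\begin{equation}
\sign Q(t)=(-1)^{N-1}+2\sum_{j<N}\Theta(t-E_j)\,\sign Q'(E_j)\ ,
\end{equation}
where $\Theta$ is the unit step function. The measure $d\nu$ depends on
$E_j$ through the factor $|Q'(E_j)|w(E_j)\,dE_j$. In the $j$--th term
the sign removes the absolute value, and the integral over $E_j$
becomes
\begin{equation}
\int_{-\infty}^t w(E_j)\,(y-E_j)
\prod_{k<N,\ k\ne j}(y-E_k)(E_j-E_k)\,dE_j\ .
\end{equation}
The integrand is $w$ times a polynomial of degree $N-1$ in $E_j$, and
the other integrations merely average its coefficients. Therefore
$\partial_tL(y,\cdot)\in V_N$, and $L(y,\cdot)\in W$.

We turn to the classical kernel, which we write as
\begin{equation}
\mathcal K(y,t)=K_N^{(2)}(y,t)+\varphi_{N-1}(y)\,u_N(t)\ ,\qquad
u_m=\sqrt{\frac m2}\,\varepsilon\varphi_m+\theta_m\ .
\label{Ku}
\end{equation}
By Eq.~(\ref{ladder}), the only term of $\partial_tK_N^{(2)}(y,t)$
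outside $V_N$ is $-\sqrt{N/2}\,\varphi_{N-1}(y)\varphi_N(t)$. It is
canceled by $\varphi_{N-1}(y)u_N'(t)$. The limits
$u_N(\pm\infty)=\pm\sqrt{N/8}\,c_N+\theta_N$ are opposite for even $N$,
where $\theta_N=0$, and equal for odd $N$, where $c_N=0$. Hence
$\mathcal K(y,\cdot)\in W$.

The first term in Eq.~(\ref{Ku}) already reproduces $V_N$. Thus
Eq.~(\ref{rep}) for $\mathcal K$ follows from
\begin{equation}
\int u_m(t)g(t)\,dt=0\qquad\text{for all } g\in V_m\ ,\ m\ge1\ .
\label{orth}
\end{equation}
If $g=h'$ with $h\in V_{m-1}$, integration by parts turns the left side
into $-\sqrt{m/2}\int\varphi_mh=0$. By Eq.~(\ref{hyper}), it suffices
to test one more function $g\in V_m$ with nonzero integral. For even
$m$, the function $u_m$ is odd, and we take $g=\varphi_0$. For odd $m$,
we have $c_m=0$, so Eq.~(\ref{hyper}) shows that
\begin{equation}
u_m-\theta_m=\sqrt{\frac m2}\,\varepsilon\varphi_m\in V_m
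\qquad(m\text{ odd})\ .
\label{odd}
\end{equation}
This function has derivative $\sqrt{m/2}\,\varphi_m$, so by
Eq.~(\ref{ladder}) its coefficient of $\varphi_{m-1}$ is $-1$. Taking
$g=\varphi_{m-1}$ gives $\int u_mg=-1+\theta_mc_{m-1}=0$. This proves
Eq.~(\ref{orth}), and hence $L=\mathcal K$ for even and odd $N$.

\subsection{Gaussian Symplectic Ensemble}
\label{sec43}

One integration by parts removes the derivative from $f$ in
Eq.~(\ref{term}),
\begin{equation}
\int w^2Q^4\Big(1+(y-t)\frac{\partial}{\partial t}\Big)\frac f{Q^2}\,dt
=2\int fw\,\frac{\partial}{\partial t}\Big((t-y)wQ^2\Big)\,dt\ .
\end{equation}
The two integrands differ by the derivative of $(y-t)w^2Q^2f$, which is
smooth and vanishes at infinity. Consequently,
\begin{equation}
L(y,t)=2w(y)\,\frac{\partial}{\partial t}
\left((t-y)w(t)\int Q(y)^2Q(t)^2\,d\nu\right)\ .
\end{equation}
The polynomial $(t-y)Q(t)^2$ has degree $2N-1$, so $L(y,\cdot)$ lies in
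the $2N$--dimensional space $W=\{h':h\in V_{2N}\}$.

With $m=2N+1$, the classical kernel reads
\begin{equation}
\mathcal K(y,t)=K_m^{(2)}(y,t)
   +\big(u_m(y)-\theta_m\big)\varphi_{2N}(t)\ .
\end{equation}
It satisfies Eq.~(\ref{rep}), because $\varphi_{2N}$ is orthogonal to
$V_{2N}$. As a function of $t$ it lies in $V_m$. By Eq.~(\ref{hyper}),
it lies in $W$ if its integral vanishes. Equations~(\ref{odd})
and~(\ref{orth}) give the expansion
$u_m-\theta_m=-\theta_m\sum_{j<m}c_j\varphi_j$, and therefore
\begin{equation}
\int\mathcal K(y,t)\,dt
=(1-\theta_mc_{m-1})\sum_{j<m}c_j\varphi_j(y)=0\ .
\end{equation}
Hence $L=\mathcal K$. This completes the proof of Eq.~(\ref{main}), and
with it of Eqs.~(\ref{res12}) and~(\ref{res4}).

\section{Summary and Conclusion}
\label{sec5}

We have proved the relation between the kernels and the one--point
supermatrix integrals for the GOE, the GUE and the GSE at every level
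number. Equation~(\ref{main}) gives the real part of the generating
function as well.

The proof explains why a one--point model contains a function of two
energies. The boson argument locates a node of an interpolation
formula, and the fermion argument is the point at which the
interpolation polynomial is evaluated. The three ensembles differ only
in the space $W$, which consists of primitives of $V_n$ for the GOE, of
$V_n$ itself for the GUE, and of derivatives of $V_n$ for the GSE. All
constants are fixed by the exactness of interpolation on polynomials.
In particular, the additional term of the GOE kernel for odd $N$ needs
no separate integration: it is the constant which makes $u_N$
orthogonal to $V_N$.

\appendix

\section{From supermatrices to ordinary matrices}
\label{app}

We prove Eq.~(\ref{ratio}) by the usual Hubbard--Stratonovich
argument~\cite{Efetov,VWZ}, in the parameterization~(\ref{sigma}). For
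the GSE, let $J$ be the real antisymmetric matrix with $J^2=-1$ for
which self--duality of $H$ means that $JH$ is antisymmetric. Let $\psi$
and $\chi$ be vectors of $n$ independent anticommuting variables each.
We define an $n\times2r$ matrix $\Phi$ and a $2r\times n$ matrix $\Psi$
by
\begin{equation}
\begin{array}{llll}
\beta=2:\quad&\Phi=(p,\psi)\ ,&\Psi=(p^*,\chi)^T\ ,&
   p\in\mathbb C^n\ ,\\[2pt]
\beta=1:&\Phi=(p,q,\psi,\chi)\ ,\quad&\Psi=(p,q,-\chi,\psi)^T\ ,&
   p,q\in\mathbb R^n\ ,\\[2pt]
\beta=4:&\Phi=(\psi,\chi,p,q)\ ,&\Psi=(\psi,\chi,q,-p)^TJ\ ,\quad&
   p\in\mathbb C^n\ ,\ q=Jp^*\ .
\end{array}
\end{equation}
Here the columns are listed, and $T$ is transposition without signs.
Put $A=\Phi\Psi$ and $B=\Psi\Phi$. The matrix $A$ obeys the same linear
relations as $H$: it is symmetric for $\beta=1$, and $JA$ is
antisymmetric for $\beta=4$. Likewise, $B$ obeys the same linear
relations as $\sigma$. For $\beta=1,4$ its upper left block is
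symmetric, its lower right block is a multiple of the unit matrix, and
each row $(\xi,\zeta)$ of its upper right block reappears as the column
$(-\zeta,\xi)^T$ of its lower left block. We may therefore complete the
square in both Gaussian averages. Since $\tr A^2=\trg B^2$ by cyclic
invariance,
\begin{equation}
\big\langle\exp(i\,\tr HA)\big\rangle_H
=\exp\Big(-\frac r4\tr A^2\Big)
=\exp\Big(-\frac r4\trg B^2\Big)
=\big\langle\exp(i\,\trg\sigma B)\big\rangle_\sigma\ .
\label{HS}
\end{equation}

The Gaussian integrals over $\Phi$ are~\cite{Berezin,VWZ}
\begin{equation}
\int\exp(i\,\tr HA-i\,\trg XB)\,d[\Phi]=\frac{\det(y-H)}{\det(z-H)}\ ,
\qquad
\int\exp\big(i\,\trg(\sigma-X)B\big)\,d[\Phi]=\detg^{-n/r}(\sigma-X)\ .
\label{gauss}
\end{equation}
The flat measure $d[\Phi]$ is normalized such that both integrals,
which coincide at $H=0$ and $\sigma=0$, equal $(y/z)^n$ there. In the
first one, the commuting variables give the denominator and the
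anticommuting variables give the numerator. In the second one, a shift
of the commuting variables decouples them from the anticommuting ones
and replaces the fermion block of $X-\sigma$ by its Schur complement.
The integrations then give the determinant of the boson block to the
power $-n/r$ and that of the Schur complement to the power $n/r$.

We multiply Eq.~(\ref{HS}) by $\exp(-i\,\trg XB)$ and integrate over
$\Phi$. The order of the integrations may be exchanged. Indeed,
$\tr HA$ and $\trg\sigma B$ are real up to nilpotent terms. Every
coefficient in the Grassmann expansion of the integrands is therefore
bounded by a polynomial, times the Gaussian weight of $H$ or $\sigma$,
times $\exp\big((|p|^2+|q|^2)\,\im z\big)$, with $q$ omitted for
$\beta=2$. This bound is integrable because $\im z<0$. By
Eq.~(\ref{gauss}), the two sides become the two sides of
Eq.~(\ref{ratio}).

\end{document}
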